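\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}

\begin{document}
\title{The Modulated State beyond the Vortex Crystal of Spin-Orbit Coupled Bosons
in an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-wave studies of Rashba-coupled bosons in the Mott regime point to an additional
state near the skyrmion and vortex crystals. We determine, without any ansatz, the state
that replaces the vortex crystal. At a small distance $\eps$ beyond the phase boundary,
the classical energy drops by a multiple of $\eps^3$, which we identify. Every ground state
is locally a noncoplanar modulated stripe with wavelength of order $\eps^{-1/2}$ and a
universal profile. The profile is the unique optimizer of a sharp inequality, which we
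prove by a hidden convexity. The results hold for all interaction ratios
$0<\lambda<\lambda_*\approx1.103$. They extend to the quantum ground states of spin $S$
when $S\eps^3\to\infty$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Synthetic gauge fields make spin-orbit coupling (SOC) a tunable property of ultracold
atoms \cite{Lin}. For two-component bosons in a deep optical lattice, SOC adds compass and
Dzyaloshinskii-Moriya (DM) terms to the superexchange. Classical studies of the resulting
model found ferromagnets, an antiferromagnet, spirals, a $3\times3$ skyrmion crystal (SkX)
and a $2\times2$ vortex crystal (VX) \cite{Cole,Radic,Cai}.

Li, He, Sun, Ji and Tian computed the spin-wave spectra of these textures \cite{Li}. They
obtained complex frequencies in part of the SkX region and proposed that a new state appears
there, but did not determine it. Sun and Ye studied the case of spin-independent interactions.
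They showed that the VX belongs to a degenerate family whose collinear members become
unstable at the SOC angle $\arccos(1/\sqrt6)$. They argued that an incommensurate phase must
separate this family from the SkX. They first described it as an incommensurate skyrmion
crystal of undetermined structure \cite{SunYe1}. Later they used a phenomenological action to
describe its onset as a coplanar sinusoidal wave, limited by a zero-point potential
\cite{SunYe2}. The spin-$1/2$ model has also been studied with tensor networks \cite{Wang}.

However, neither a comparison of trial textures nor a linear instability identifies a ground
state. The degeneracy of the VX is a particular obstacle. The unstable wave can grow on any
member of the family, it can run along both axes at once, and no classical potential limits
its amplitude.

In this paper we solve the minimization problem near the phase boundary, over all
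two-dimensional configurations. We prove that the spins select a stripe member of the family
and precess around it in a long wave. We find the amplitude, the wavelength, the shape of
the wave and the energy gain. The state is noncoplanar, but it is not a skyrmion crystal.
Its closest relative is the elliptic cone phase, found numerically and variationally in
continuum ferromagnets \cite{Rowland}.

Technically, we start from the Luttinger-Tisza method \cite{LT} and restore the constraint
on the spin length in a scaling limit. We describe this limit by stationary random functions,
following the idea of Refs.~\cite{AM,SS}. This leads to a second-order variational problem of
the type introduced by Leizarowitz and Mizel \cite{LM}. A different scale-invariant problem with
a unique periodic optimizer was solved in Ref.~\cite{BCDM}. We solve ours by a change of
variables that makes it convex.

Section II defines the model. Section III develops the estimates and solves the
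one-dimensional problem. Section IV states and proves the main theorem, and discusses the spin
excitations. Section V gives our conclusions and the limits of the result.

\section{THE EFFECTIVE SPIN MODEL}

We use the superexchange Hamiltonian of Refs.~\cite{Cole,Li}. Let $\alpha$ be the SOC angle,
$\lambda$ the ratio of interspecies to intraspecies repulsion, and $J=4t^2/\lambda U$.
We consider $\pi/4<\alpha<\pi/2$ and put
\[
\kappa=-\cos2\alpha,\qquad d=\lambda\sin2\alpha,\qquad \Delta=2\lambda-1 .
\]
For unit vectors $\bm n_r=(X_r,Y_r,Z_r)$ at the sites $r=(x,y)$, the energy is
\begin{align}
\mathcal E(\bm n)=\sum_r\big[&\kappa X_rX_{r+\hx}-Y_rY_{r+\hx}-X_rX_{r+\hy}
+\kappa Y_rY_{r+\hy}+\Delta\kappa Z_r(Z_{r+\hx}+Z_{r+\hy})\nonumber\\
&+dZ_r(X_{r+\hx}-X_{r-\hx}+Y_{r+\hy}-Y_{r-\hy})\big].\label{model}
\end{align}
The quantum Hamiltonian is $H=J\mathcal E(\bm S)$. The energy is invariant under the mirror
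operation $x\leftrightarrow y$, $X\leftrightarrow Y$.

We work on tori with even sides and $N$ sites, and $\av{\cdot}$ denotes the average over
sites. Let $e$ be the infimum of $\mathcal E/N$ over all such tori and all configurations.
It is the classical ground-state energy per site in the thermodynamic limit. At a classical
minimum the Hessian is nonnegative, so the spin-wave frequencies are real. Complex frequencies
therefore show that an assumed texture is not a classical minimum, and the first task is to
minimize (\ref{model}).

The planar states
\begin{equation}
\bm n_r=\big((-1)^x\sin\phi,\ (-1)^y\cos\phi,\ 0\big)\label{vx}
\end{equation}
all have energy $-(1+\kappa)$ per site. The VX has $\phi=\pi/4$, and $\phi=0,\pi/2$ are
stripes. We define
\[
Q=\mathcal E/N+1+\kappa,\qquad \xi_r=(-1)^xX_r,\qquad \eta_r=(-1)^yY_r,
\]
together with the parameters
\begin{equation}
\eps=2\lambda^2(1-\kappa)-\kappa,\qquad \delta=\frac{\Delta\kappa}{1+\kappa}.
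\end{equation}
Then $2d^2=(1+\kappa)(\kappa+\eps)$. The phase boundary will be $\eps=0$, that is,
$\cos2\alpha=-2\lambda^2/(1+2\lambda^2)$. On this line
\[
1+2\delta=\frac{1+8\lambda^3}{1+4\lambda^2},\qquad
1-2\delta=\frac{1+8\lambda^2-8\lambda^3}{1+4\lambda^2}.
\]
Hence $|\delta|<1/2$ there exactly when $\lambda<\lambda_*$, where $\lambda_*\approx1.103$
solves $8\lambda^3=8\lambda^2+1$. At $\delta=1/2$ the states (\ref{vx}) are degenerate with the
$Z$ antiferromagnet.

From now on $\lambda\in(0,\lambda_*)$ is fixed, and $\eps$ is varied through $\alpha$.
We need the constants
\begin{equation}
b=\frac{\lambda^2(1+8\lambda^3)}{(1+2\lambda^2)(1+4\lambda^2)},\qquad
\zeta=\sqrt{\frac{2(1+2\lambda^2)}{1+8\lambda^3}},\qquad
\ell=\sqrt{\frac{b}{2\eps}} .
\end{equation}
At $\eps=0$ one has $b=\kappa(\frac12+\delta)$ and $\zeta=d\sqrt{2/b}/(1+\kappa)$.
Below, $c$ and $C$ are positive constants that depend only on $\lambda$.

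\section{FORMALISM}

\subsection{Elimination of the Out-of-Plane Component}

Normalize the Fourier transform so that $\sum_k|\hat X|^2=\av{X^2}$. Write
\[
u=1-\cos k_x,\quad \bar u=2-u,\quad v=1-\cos k_y,\quad \bar v=2-v,\quad
\bm t=(\sin k_x,\sin k_y)^T,
\]
\[
a_X=\kappa\bar u+v,\qquad a_Y=u+\kappa\bar v,\qquad
a_Z=(1+\kappa)\,[1+\delta(2-u-v)] .
\]
For $|\delta|<1/2$ the function $a_Z$ is positive. We use $|\bm n_r|=1$, complete the square in
$\hat Z$, and set $\bm V=(\hat X,\hat Y)^T$. This gives
\begin{equation}
Q=\sum_k\Big[a_Z|\hat Z-\hat Z^{(0)}|^2+\bm V^\dagger G\bm V\Big],\qquad
\hat Z^{(0)}=-\frac{id\,\bm t\cdot\bm V}{a_Z},\qquad
G=\mathrm{diag}(a_X,a_Y)-\frac{d^2}{a_Z}\bm t\bm t^T .\label{fourier}
\end{equation}
The functions $a_X$ and $a_Y$ vanish only at $k_1=(\pi,0)$ and $k_2=(0,\pi)$, respectively.
At these two points $\bm t=0$.

\medskip\noindent\textbf{Lemma 1.} \emph{Regard $\kappa\in(0,1)$, $|\delta|<1/2$ and $\eps$
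as independent, with $2d^2=(1+\kappa)(\kappa+\eps)\ge0$. For $k\ne k_1,k_2$,}
\begin{equation}
G\ge\frac{1+\kappa}{4\kappa a_Z}
\Big\{[\kappa(1+2\delta)+\eps]\,\bar u\bar v+[\kappa(1-2\delta)+\eps]\,uv-4\eps\Big\}
\,\mathrm{diag}(a_X,a_Y).\label{LT}
\end{equation}

\noindent\emph{Proof.} Put $\sigma=u\bar u/a_X+v\bar v/a_Y$. The Cauchy-Schwarz inequality
gives $G\ge(1-d^2\sigma/a_Z)\,\mathrm{diag}(a_X,a_Y)$. Since $a_X+a_Y\le4$, we have
$1/a_X+1/a_Y\ge1$. Therefore
\[
\kappa\sigma=u+v-uv\Big(\frac1{a_X}+\frac1{a_Y}\Big)\le u+v-uv=2-\frac{uv+\bar u\bar v}{2}.
\]
Insert this bound and the identity $2-u-v=(\bar u\bar v-uv)/2$ into $a_Z-d^2\sigma$.
\hfill$\square$

\medskip
Let $G^0$ be the matrix $G$ with $2d^2$ replaced by $\kappa(1+\kappa)$, so that
\begin{equation}
G=G^0-\frac{\eps(1+\kappa)}{2a_Z}\bm t\bm t^T.\label{G0}
\end{equation}
The products $uv$ and $\bar u\bar v$ vanish together only at $k_1$ and $k_2$. By Lemma 1,
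$G^0$ is positive definite at all other points.

\medskip\noindent\textbf{Lemma 2.} \emph{For each $\theta\in(0,1)$ there is $m_\theta>0$ such that,
for all small $\eps>0$ and all $k$,}
\begin{equation}
G+(1+\theta)\,\eps\,\mathrm{diag}(\bar u,\bar v)\ge(1-\theta)\,
\mathrm{diag}\big(\min\{b\bar u^2+v,m_\theta\},\ \min\{b\bar v^2+u,m_\theta\}\big).\label{sharpk}
\end{equation}

\noindent\emph{Proof.} Near $k_1$ both $\bar u$ and $v$ are small, and
\[
G^0_{XX}=v+\kappa(\tfrac12+\delta)\bar u^2+O(\bar uv+\bar u^3),\qquad
|G^0_{XY}|\le C\sqrt{\bar uv},\qquad G^0_{YY}\ge1 .
\]
The mixed term in $\bm V^\dagger G^0\bm V$ is at most
$C\sqrt{\bar u}\,(v|\hat X|^2+|\hat Y|^2)$ in absolute value. In a small neighborhood of $k_1$
we also have
\[
\frac{1+\kappa}{2a_Z}|\bm t\cdot\bm V|^2\le(1+\theta)\bar u|\hat X|^2+C_\theta|\hat Y|^2 .
\]
As $\eps\to0$, $\kappa(\frac12+\delta)\to b$. Thus (\ref{sharpk}) holds, for any
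$m_\theta\le1/2$, in a neighborhood of $k_1$ that is independent of small $\eps$. The mirror symmetry
gives the same near $k_2$. Outside these neighborhoods $G^0$ is bounded below by a positive
constant, and $G-G^0=O(\eps)$. \hfill$\square$

\subsection{Bounds in Real Space}

Let $\nabla_x,\nabla_y$ be the forward lattice differences. For an integer $R\ge1$, put
$D_x\xi_r=(\xi_{r+R\hx}-\xi_r)/R$, and define $D_y$ in the same way. The squared symbol of
$\nabla_x\xi$ is $2\bar u$, and that of $D_x\xi$ is at most $\min\{2\bar u,4/R^2\}$.
The other differences behave in the same way. For $R\ge R_0(\theta)$ and small $\eps$,
Lemma 2 therefore gives
\begin{equation}
Q\ge(1-\theta)\Big\langle\frac b4(D_x^2\xi)^2+\frac12(D_x\eta)^2
+\frac b4(D_y^2\eta)^2+\frac12(D_y\xi)^2\Big\rangle-(1+\theta)\frac\eps2\,\mathcal N,
\label{sharp}
\end{equation}
where $\mathcal N=\av{(\nabla_x\xi)^2+(\nabla_y\eta)^2}$.

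The negative term in (\ref{sharp}) has to be controlled by the spin-length constraint.
Define
\begin{align}
Z^{(1)}&=\frac{d}{1+\kappa}\big[(-1)^x\nabla_x\xi+(-1)^y\nabla_y\eta\big],\label{Z1}\\
\Pi&=\big\langle(\nabla_x^2\xi)^2+(\nabla_y\xi)^2+(\nabla_y^2\eta)^2+(\nabla_x\eta)^2
+(Z-Z^{(1)})^2\big\rangle .\nonumber
\end{align}

\noindent\textbf{Lemma 3.} \emph{For small $\eps>0$, every configuration satisfies}
\begin{equation}
\av{|\nabla_x\xi|^3+\xi^2(\nabla_x\xi)^2+|\nabla_y\eta|^3+\eta^2(\nabla_y\eta)^2}\le C\Pi,
\qquad \Pi\le C_1Q+C\eps^3,\label{apriori}
\end{equation}
\emph{with a constant $C_1>0$ depending only on $\lambda$.}

\medskip\noindent\emph{Proof.} The coefficient of $\hat X$ in $\hat Z^{(0)}-\hat Z^{(1)}$ is
\[
-id\sin k_x/a_Z+d(1+e^{ik_x})/(1+\kappa).
\]
It vanishes to second order at $k_1$, so its squared modulus is at most $C(\bar u^2+v)$.
The coefficient of $\hat Y$ is its mirror image. Equation (\ref{fourier}) and Lemma 2 with
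$\theta=1/2$ now give
\begin{equation}
Q\ge c\,\Pi-\eps\,\mathcal N.\label{coercive}
\end{equation}

Put $p=\nabla_x\xi$. Summation by parts and $|\xi|\le1$ give
\[
\av{p^4}=-\av{\xi_{r+\hx}\nabla_x(p^3)}\le3\av{p^4}^{1/2}\av{(\nabla_xp)^2}^{1/2}.
\]
Hence $\av{p^4}\le9\Pi$, and the same bound holds for $\nabla_y\eta$. Since $Z$ and $Z^{(1)}$ are
bounded, it follows that $\av{Z^4}\le C\Pi$.

Taking the difference of $\xi^2+\eta^2+Z^2=1$ along $x$ gives
\[
2\xi p=-p^2-(\eta_r+\eta_{r+\hx})\nabla_x\eta-\nabla_x(Z^2).
\]
Thus $\av{\xi^2p^2}\le C\Pi$. A second summation by parts yields
\[
\av{|p|^3}=-\av{\xi_{r+\hx}\nabla_x(p|p|)}
\le\av{|\xi_{r+\hx}|\,(|p_r|+|p_{r+\hx}|)\,|\nabla_xp|}\le C\Pi,
\]
where we used $|\xi_{r+\hx}p_r|\le|\xi_rp_r|+p_r^2$. With the mirror bounds, this proves the
first inequality. It implies $\mathcal N\le C\Pi^{2/3}$. The second inequality follows from
(\ref{coercive}) and Young's inequality. \hfill$\square$

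\subsection{The Profile of the Modulation}

The scaling limit will be governed by
\begin{equation}
\mathcal L(\varphi)=\varphi''^2+(\varphi^2-1)\varphi'^2 .
\end{equation}
Let $I$ be a bounded interval. We call $\varphi\in H^2(I)$ an \emph{arc} if $\varphi'$ vanishes at
both ends of $I$ and nowhere inside. For an arc put
\[
T=|I|,\qquad P=\int_I\varphi'^2,\qquad A=\int_I\varphi''^2,\qquad B=\int_I\varphi^2\varphi'^2 .
\]

\noindent\textbf{Lemma 4.} \emph{There is a smallest constant $K$ such that $P^3\le K\,TAB$ for all
arcs, and}
\begin{equation}
2.126<K\le\frac32+\frac{2\pi^2}{27}<2.232 .\label{Kbounds}
\end{equation}
\emph{Every arc satisfies $\int_I[\mathcal L(\varphi)+K/27]\ge0$. Up to translation and sign,
exactly one arc gives equality. It is odd about the midpoint of its interval.}

\medskip\noindent\emph{Proof.} The ratio $P^3/TAB$ is invariant under rescaling of $\varphi$ and
of its argument $s$. Take $\varphi$ increasing and normalize $P=1$. Use $m=\int^s\varphi'^2$ as the
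independent variable and $w(m)=\varphi'^2$ as the unknown. Then $w\in H^1_0(0,1)$,
$ds=dm/w$ and $d\varphi=dm/\sqrt w$. Consequently
\[
A=\frac14\int_0^1w_m^2\,dm,\qquad T=\int_0^1\frac{dm}{w},\qquad
B\ge\mathcal V:=\iint_{m<m'}\Big(\int_m^{m'}w^{-1/2}\Big)^2dm\,dm' .
\]
Here $\mathcal V$ is the variance of $\varphi$ under $dm$, so $B=\mathcal V$ exactly when
$\int\varphi\,dm=0$. Conversely, every $w\in H_0^1$ that is positive inside and has $T<\infty$
defines an arc.

The functionals $A$ and $T\mathcal V$ are homogeneous in $w$, of degrees $2$ and $-2$. We therefore
minimize $T\mathcal V$ over the convex set $\{w\in H_0^1:\ w\ge0,\ A\le1\}$. This set is compact in
the uniform norm, so Fatou's lemma gives a minimizer. The minimum is positive because $w$ is
bounded. It is finite because the sine function is an arc.

Replacing $w$ by its least concave majorant does not increase $A$ or $\mathcal V$, and it lowers $T$
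unless $w$ is concave. A minimizer is thus concave and positive inside, and the minimum equals $1/K$.

Suppose that $w_1\ne w_2$ are minimizers, and let $\bar w=(w_1+w_2)/2\ge\sqrt{w_1w_2}$.
The Cauchy-Schwarz inequality gives
\[
T[\bar w]^2\le T[w_1]T[w_2],\qquad \mathcal V[\bar w]^2\le\mathcal V[w_1]\mathcal V[w_2].
\]
Strict convexity gives $A[\bar w]<1$. A larger multiple of $\bar w$ is then admissible and has
$T\mathcal V<1/K$, a contradiction. So the minimizer is unique. In particular $w(m)=w(1-m)$,
and the optimal arc is odd.

The inequality of arithmetic and geometric means now gives
\[
A+B+KT/27\ge(KTAB)^{1/3}\ge P .
\]
Equality requires the optimal shape and $A=B=KT/27$. These two conditions fix the two scale
factors uniquely.

It remains to prove (\ref{Kbounds}). The arc $\sin s+\beta\sin3s$ on $|s|<\pi/2$, with
$\beta=0.03$, gives
\[
K\ge\frac{2(1+9\beta^2)^3}{(1+81\beta^2)(1-4\beta+20\beta^2+9\beta^4)}>2.126 .
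\]
For the upper bound, rescale the optimal arc to $P=\pi/2$. Parametrize $m$ by
$dm=\cos^2z\,dz$ with $|z|<\pi/2$, and put $\rho=w/\cos^2z$. Then
\[
T=\int\rho^{-1}dz,\qquad
B=\int\Big(\int_0^z\rho^{-1/2}\cos z'\,dz'\Big)^2\cos^2z\,dz .
\]
Apply Jensen's inequality to $T$, and to $B$ written as a triple integral. This gives
\[
T\ge\pi\,e^{-\int\ln\rho\,d\mu_1},\qquad B\ge\frac\pi8\,e^{-\int\ln\rho\,d\mu_2},
\]
with the probability measures $d\mu_1=dz/\pi$ and $d\mu_2=8\cos^4z\,dz/3\pi$.
For $\mu=(\mu_1+\mu_2)/2$, a further use of Jensen's inequality gives
$TB\ge(\pi^2/8)(\int\rho\,d\mu)^{-2}$.

We have $\int\rho\,d\mu=\int w\,d\Theta$, where
\[
\Theta(z)=\frac1{2\pi}\Big[\tan z+\frac43(z+\sin z\cos z)\Big].
\]
Since $w\in H_0^1$, it is $O((\pi/2-|z|)^{3/2})$ at the ends, so an integration by parts has no
boundary term. It gives $(\int\rho\,d\mu)^2\le4A\int\Theta^2dm$. Hence
\[
K=\frac{P^3}{TAB}\le4\pi\int\Theta^2\cos^2z\,dz
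=\frac1\pi\Big(\frac\pi2+\pi+\frac{2\pi^3}{27}\Big). \tag*{$\square$}
\]

Reflecting the equality arc at its ends gives a periodic function $\Phi$. We denote its period by
$\Lambda$ and its maximum by $\Phi_0$. It satisfies $\Phi(s+\Lambda/2)=-\Phi(s)$.

Any periodic $H^2$ function splits into arcs and a set where $\varphi'=0$. On that set
$\mathcal L=0$ almost everywhere. Therefore $\Phi$ minimizes the mean of $\mathcal L$ among periodic
functions of all periods, with mean value $-K/27$. It is thus a weak, and hence smooth, solution of
\begin{equation}
\Phi''''+\Phi''=\Phi\,(\Phi\Phi')' .\label{EL}
\end{equation}
We write
\[
\Gamma(s)=\frac1\Lambda\int_0^\Lambda\Phi'(s')\Phi'(s'+s)\,ds' .
\]
The equality conditions give $P=3A=KT/9$. So $\Gamma(0)=K/9$, and Wirtinger's inequality gives
$\Lambda\ge2\pi\sqrt3$.

\medskip\noindent\textbf{Lemma 5.} \emph{Let $f$ be a stationary random function in
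$H^2_{\rm loc}(\mathbb R)$ with $\E[f''^2+f^2f'^2+f'^2]<\infty$. Then
$\E\,\mathcal L(f)\ge-K/27$. If equality holds, $f$ is a uniformly random translate of $\Phi$.}

\medskip\noindent\emph{Proof.} By Poincar\'e recurrence, $f$ is almost surely not strictly monotone
on any half-line. So every component of $\{f'\ne0\}$ is bounded and carries an arc. Let $I_0$ be the
component containing $0$, when $f'(0)\neq0$. Stationarity and Fubini's theorem give
\[
\E\Big[\mathcal L(f)+\frac K{27}\Big]
=\E\Big[\frac{1_{f'(0)\ne0}}{|I_0|}\int_{I_0}\Big(\mathcal L(f)+\frac K{27}\Big)\Big]
+\frac K{27}\Pr\{f'(0)=0\}.
\]
Both terms are nonnegative by Lemma 4. If both vanish, the line is tiled by equality arcs of length
$\Lambda/2$. Continuity forces them to alternate in direction, so $f$ is a translate of $\Phi$.
The translation is uniform by stationarity. \hfill$\square$

\section{ANALYSIS OF THE GROUND STATES AND THEIR EXCITATIONS}

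We can now state the main result. We allow random configurations, because this will let us treat
quantum states as well.

\medskip\noindent\textbf{Theorem.} \emph{Fix $0<\lambda<\lambda_*$.}

\smallskip\noindent\emph{(a) For $\eps\le0$ close to zero, the classical ground states are exactly the
states (\ref{vx}). As $\eps\downarrow0$,}
\begin{equation}
e=-(1+\kappa)-\frac{K}{27\,b}\,\eps^3+o(\eps^3).\label{energy}
\end{equation}

\noindent\emph{(b) Let $\eps\downarrow0$ along a sequence. For each $\eps$, let $\bm n$ be a
deterministic or random configuration on some even torus, extended periodically, with
$\E\,\mathcal E/N\le e+o(\eps^3)$. Fix $M,\gamma>0$ and choose a site $r_0=(x_0,y_0)$ uniformly.
With probability tending to one, the following statement or its mirror image holds. There are a real
number $x_*$ and a sign $\pm$ such that, at all but a fraction $\gamma$ of the sites in the window
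$|x-x_0|\le M\eps^{-1/2}$, $|y-y_0|\le M\eps^{-1}$,}
\begin{equation}
\begin{split}
\big|X_r-(-1)^x\sqrt\eps\,\Phi(s)\big|&\le\gamma\sqrt\eps,\\
\big|Y_r\mp(-1)^y\big[1-\tfrac\eps2\Phi(s)^2\big]\big|&\le\gamma\eps,
\qquad\qquad s=\frac{x-x_*}{\ell},\\
\big|Z_r-(-1)^x\zeta\eps\,\Phi'(s)\big|&\le\gamma\eps .
\end{split}\label{texture}
\end{equation}

\noindent\emph{(c) Under the same hypothesis, uniformly for integers $|j|\le M\eps^{-1/2}$,}
\begin{equation}
\E\av{Z_r(Z_{r+j\hx}+Z_{r+j\hy})}
=\zeta^2\eps^2\big[(-1)^j\,\Gamma(j/\ell)+K/9+o(1)\big].\label{corr}
\end{equation}

\noindent\emph{(d) Take any ground state of the spin-$S$ Hamiltonian $H$ on an even $L\times L$
torus, and let $\eps\downarrow0$ with $\min\{S,L\}\,\eps^3\to\infty$. Then its coherent-state
distribution satisfies (b). For $j\ne0$, the site-averaged expectation of
$S^z_r(S^z_{r+j\hx}+S^z_{r+j\hy})/(S+1)^2$ is given by the right side of (\ref{corr}).}

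\medskip
For example, at $\lambda=1$ we have $\eps=2+3\cos2\alpha$, $b=3/5$ and $\zeta^2=2/3$. The
coefficient of $\eps^3$ in the energy gain then lies between $0.131$ and $0.138$.

The theorem has several immediate consequences.
\begin{itemize}
\item The wavelength $\Lambda\ell$ diverges as $\eps^{-1/2}$. No texture with a fixed unit cell remains
a ground state as $\eps\downarrow0$.
\item The functions $(-1)^x\Phi$, $(-1)^y$ and $(-1)^x\Phi'$ are linearly independent. Every ground
state is therefore noncoplanar for small $\eps>0$.
\item The VX itself is not the background of the new state. The wave lives on a stripe, and
superpositions of waves along both axes are excluded locally.
\end{itemize}
For the profile in (\ref{texture}), the scalar chirality is, to leading order,
\[
\bm n_r\cdot(\bm n_{r+\hx}\times\bm n_{r+\hy})
=\pm2(-1)^y\,\zeta\eps^{3/2}\ell^{-1}\,(\Phi'^2-\Phi\Phi'').
\]
It has a nonzero mean on each row and cancels between neighboring rows. Unlike a skyrmion crystal,
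this profile has no net chirality.

We now prove the theorem part by part.

\subsection{The VX Phase and Its Instability}

For $\eps\le0$, Eq.~(\ref{G0}) gives $G\ge G^0\ge0$. Hence $Q\ge0$. Equality requires $Z=0$,
with $\hat X$ supported at $k_1$ and $\hat Y$ supported at $k_2$. These are the states (\ref{vx}).
At $\lambda=1$ the boundary $\eps=0$ agrees with the spin-wave threshold of Ref.~\cite{SunYe1}.

For $\eps>0$, take a small periodic function $\xi$ of $x$ alone. Define $Z=Z^{(0)}$ from
$X=(-1)^x\xi$ with $\hat Y=0$, and put $\eta=(1-\xi^2-Z^2)^{1/2}$. The resulting $\hat Y$ is supported on
$k_y=\pi$, so it does not change $Z^{(0)}$. Equation (\ref{fourier}) becomes
\begin{equation}
Q=\sum_{k_x}G_{XX}(k_x,0)|\hat X|^2+\tfrac12\av{(\nabla_x\eta)^2},\qquad
G_{XX}(k_x,0)=-\eps\bar u+b\bar u^2+O(\eps\bar u^2+\bar u^3).\label{trial}
\end{equation}
A sufficiently long and weak cosine wave has $Q<0$. So $e<-(1+\kappa)$ whenever $\eps>0$ and
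$|\delta|<1/2$.

Now let $L_0$ be the even integer nearest to $\Lambda\ell$, and choose
$\xi=\sqrt\eps\,\Phi(\Lambda x/L_0)$. The kernel of $1/a_Z$ is summable, so $Z=O(\eps)$ uniformly.
Hence $\nabla_x\eta=-\xi\nabla_x\xi+O(\eps^2)$. Equation (\ref{trial}) gives
\[
Q=\Big\langle\frac b4(\nabla_x^2\xi)^2+\frac12(\xi^2-\eps)(\nabla_x\xi)^2\Big\rangle+o(\eps^3)
=\frac{\eps^3}{b}\Big[\frac1\Lambda\int_0^\Lambda\mathcal L(\Phi)\,ds+o(1)\Big].
\]
This proves the upper bound in (\ref{energy}).

Lemma 1 also gives an explicit interval in which the earlier textures fail. Take $\lambda=1$ and
$0.56\le\kappa<2/3$, which includes $0.345\pi\le\alpha\le0.366\pi$. The braces in (\ref{LT}) are
nonnegative when
\[
\bar u\bar v+(1-2\kappa^2)uv\ge4-2\kappa-6\kappa^2 .
\]
The right side is below $1$ on this interval. The condition therefore holds at $(0,0)$,
$(\pm\pi/2,0)$, $(\pm2\pi/3,0)$ and their mirror images. At $(\pi,\pi)$ it reduces to
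$\kappa\le1$. At $(\pm2\pi/3,\pm2\pi/3)$ it reduces to $3\kappa^2+4\kappa\ge3$, which also holds.
Thus every configuration with a $2\times2$, $3\times3$ or $4\times1$ cell has $Q\ge0$. None of them is a
ground state anywhere on this interval.

\subsection{Energy of the Modulated State}

To prove the lower bound, consider any sequence with $\eps\downarrow0$ and $\E Q\le0$. Lemma 3 gives
\begin{equation}
\E\Pi\le C\eps^3,\qquad \E\mathcal N\le C\eps^2,\qquad \E\av{Z^2}\le C\eps^2 .\label{bounds}
\end{equation}
It also shows that $\E Q/\eps^3$ is bounded. Pass to a subsequence along which $b\,\E Q/\eps^3$ has a
limit $q$. From now on, $\E$ includes the uniform choice of $r_0$. All fields are then stationary under
lattice shifts.

\emph{Step 1: limiting functions.} Define
\[
\varphi=\xi/\sqrt\eps,\qquad g=\ell\nabla_x\varphi,\qquad
\tilde\varphi=\eta/\sqrt\eps,\qquad \tilde g=\ell\nabla_y\tilde\varphi .
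\]
On the row through $r_0$, set $f_\eps(j/\ell)=\varphi_{r_0+j\hx}$ and
$g_\eps(j/\ell)=g_{r_0+j\hx}$, and interpolate linearly. Define $\tilde f_\eps$ and $\tilde g_\eps$ in the
same way on the column through $r_0$. By (\ref{apriori}) and (\ref{bounds}),
\begin{equation}
\E|g_\eps(0)|^3+\E\,f_\eps(0)^2g_\eps(0)^2\le C,\qquad
\E\int_{-n}^{n}g_\eps'^2\,ds\le Cn\quad(n\ge1).\label{tight}
\end{equation}
The same bounds hold with tildes. The laws of $g_\eps$ and $\tilde g_\eps$ are thus tight for locally
uniform convergence. We regard $f_\eps(0)$ and $\tilde f_\eps(0)$ as points of the compact space
$[-\infty,\infty]$. Along a further subsequence these four objects converge jointly in law to
$g,\tilde g,f(0),\tilde f(0)$.

Put $f(s)=f(0)+\int_0^sg$, and similarly for $\tilde f$. Let $F$ be the event that $f(0)$ is finite, and
let $\tilde F$ be the event that $\tilde f(0)$ is finite. These objects have three properties.

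(i) The pair $(f,g)$ is stationary under real shifts, and $F$ is shift invariant. Conditioned on $F$, the
function $f$ satisfies the hypotheses of Lemma 5, by (\ref{tight}) and lower semicontinuity.

(ii) Outside $F$ we have $g=0$ almost surely. Otherwise Fatou's lemma would contradict the bound on
$\E f_\eps^2g_\eps^2$. The third moment in (\ref{tight}) gives uniform integrability, so
$\E g_\eps(0)^2\to\E[1_Ff'(0)^2]$.

(iii) The events $F$ and $\tilde F$ are almost surely disjoint. Indeed,
$\eps[f_\eps(0)^2+\tilde f_\eps(0)^2]=1-Z_{r_0}^2$ tends to $1$ in probability.

The analogs of (i) and (ii) hold with tildes.

\emph{Step 2: the positive terms.} Fix $\tau>0$ and take $R=\lceil\tau\ell\rceil$ in (\ref{sharp}).
Choose a $1$-Lipschitz function $\psi$ of compact support, with $\psi(z)=z$ for $|z|\le\Phi_0+1$.
Let $\mathcal A$ be the event that $|\eta|>1/2$ at both $r$ and $r+R\hx$. For small $\eps$,
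\begin{equation}
(D_x\eta)^2\ge1_{\mathcal A}\,(D_x|\eta|)^2+\eps\,\big(D_x\psi(\tilde\varphi)\big)^2 .\label{split}
\end{equation}
This holds because the last term vanishes on $\mathcal A$, and each term separately is at most the left
side. We split $(D_y\xi)^2$ in the mirror way.

In the limit, $\mathcal A$ holds on $F$. Moreover, along the row,
\[
\frac{1-|\eta|}{\eps}=\frac{\varphi^2+Z^2/\eps}{1+|\eta|}\longrightarrow\frac{f^2}{2}
\quad\text{on }F,
\]
by (\ref{bounds}). Multiply (\ref{sharp}) by $b/\eps^3$, take expectations, and apply Fatou's lemma.
Then let $\theta\to0$. The result is
\begin{equation}
q\ge I_\tau+\tilde I_\tau+W_\tau-\E[1_Ff'^2]-\E[1_{\tilde F}\tilde f'^2].\label{liminf}
\end{equation}
Here
\begin{align*}
I_\tau&=\E\,1_F\Big[\Big(\frac{f(2\tau)-2f(\tau)+f(0)}{\tau^2}\Big)^2
+\Big(\frac{f(\tau)^2-f(0)^2}{2\tau}\Big)^2\Big],\\
W_\tau&=\limsup_{\eps\to0}\frac{b}{2\eps^2}\,
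\E\big[(D_y\psi(\varphi))^2+(D_x\psi(\tilde\varphi))^2\big],
\end{align*}
and $\tilde I_\tau$ is $I_\tau$ with tildes.

\emph{Step 3: the bound.} Let $\tau\to0$ in (\ref{liminf}). By stationarity, $f'$ is almost surely
differentiable at $0$ on $F$. Fatou's lemma and Lemma 5 give
\begin{equation}
q\ge\E[1_F\mathcal L(f)]+\E[1_{\tilde F}\mathcal L(\tilde f)]+\limsup_{\tau\to0}W_\tau
\ge-\frac K{27}\big[\Pr(F)+\Pr(\tilde F)\big]+\limsup_{\tau\to0}W_\tau .\label{final}
\end{equation}
By (iii), $q\ge-K/27$. This completes the proof of part (a).

Property (iii) is the mechanism that selects the stripe. A wave along $x$ gains energy only where $\xi$
is small. A wave along $y$ gains energy only where $\eta$ is small. The spin length forbids both at the
same site.

\subsection{Spin Texture of the Modulated State}

Under the hypothesis of (b), $q=-K/27$. Every inequality in (\ref{final}) is then an equality. Hence:
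\begin{itemize}
\item $\Pr(F)+\Pr(\tilde F)=1$;
\item $f$ is a uniform translate of $\Phi$ on $F$, and $\tilde f$ is one on $\tilde F$;
\item $W_\tau\to0$ as $\tau\to0$.
\end{itemize}
It suffices to prove (b) and (c) along the present subsequence, since every subsequence contains one of
this kind. By symmetry we consider only $F$.

The limiting law of $\varphi_{r_0}$ is carried by $[-\Phi_0,\Phi_0]\cup\{\pm\infty\}$. The event
$F_\eps=\{|\varphi_{r_0}|\le\Phi_0+1\}$ therefore corresponds to $F$ in the limit. On $F_\eps$, with
probability tending to one, $(\varphi,g)$ is uniformly close to a translate of $(\Phi,\Phi')$ on the
row through $r_0$, within the window. This translate defines $x_*$.

We must show that the other rows follow this one. Let $r=(x,y)$ be a site of the window and let
$r'=(x,y_0)$. All limits below are uniform in $r-r_0$. We write $\|\cdot\|$ for the root-mean-square
norm under $\E$.

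\emph{The $X$ component.} Go from $r'$ to $r$ in steps of length $R$, followed by fewer than $R$ unit
steps. Stationarity and the triangle inequality give
\[
\|\psi(\varphi_r)-\psi(\varphi_{r'})\|
\le\frac M\eps\|D_y\psi(\varphi)\|+R\|\nabla_y\varphi\|
\le M\sqrt{2W_\tau/b}+o(1),
\]
since $\|\nabla_y\varphi\|\le C\eps$ by (\ref{bounds}). As $\tau$ is arbitrary, the left side tends to zero.

We also have $\|\varphi_r-\varphi_{r'}\|\le CM$. So $\varphi_r$ is bounded in probability on $F_\eps$.
It has the same law as $\varphi_{r_0}$. Therefore $|\varphi_r|\le\Phi_0+1$ on $F_\eps$, except with
vanishing probability. On this range $\psi$ is the identity. Thus $\varphi_r-\varphi_{r'}\to0$ in
probability on $F_\eps$.

\emph{The $Z$ component.} By (\ref{Z1}) and (\ref{bounds}),
\begin{equation}
\big\|Z_r/\eps-\zeta\,[(-1)^xg_r+(-1)^y\tilde g_r]\big\|\to0 .\label{Zlimit}
\end{equation}
The bound on $\nabla_x^2\xi$ gives $\|g_r-\ell D_x\varphi_r\|\le C\tau+o(1)$. Apply the previous
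paragraph at $r$ and at $r+R\hx$, and then let $\tau\to0$. This shows that $g_r-g_{r'}\to0$ in probability
on $F_\eps$. Properties (ii) and (iii), applied with $r$ as the origin, show that $\tilde g_r\to0$ in
probability on $\{|\varphi_r|\le\Phi_0+1\}$. Hence $Z_r/\eps$ approaches $(-1)^x\zeta\Phi'(s)$ on $F_\eps$.

\emph{The $Y$ component.} The constraint gives $|\eta_r|=1-\eps\varphi_r^2/2+o(\eps)$ in probability on
$F_\eps$. Only the sign remains to be fixed. We use (\ref{bounds}) three times.
\begin{itemize}
\item From $r_0$ to $r'$, the sum of $|\nabla_x\eta|$ has mean $O(M\eps)$.
\item From $r'$ to $r$, the sum of $|\nabla_y\xi|$ has mean $O(M\sqrt\eps)$.
\item From $r'$ to $r$, the expected number of sites with $|Z|>1/4$ or $|\nabla_y\eta|>1/4$ is
$O(M\eps)$.
\end{itemize}
So on $F_\eps$, except with vanishing probability, $|\eta|>1/2$ along the whole path and $\eta$ never jumps
by more than $1/4$. It therefore keeps the sign of $\eta_{r_0}$.

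We have shown that the probability that $F_\eps$ occurs and (\ref{texture}) fails at $r$ tends to zero,
uniformly in the window. Markov's inequality proves (b).

By (\ref{Zlimit}) and (\ref{tight}), $Z^2/\eps^2$ is uniformly integrable, so we may pass to the limit in
the correlation function. On $F$, the row correlation tends to $(-1)^j\zeta^2\Gamma(j/\ell)$ and the
column correlation tends to $\zeta^2\Gamma(0)$, in units of $\eps^2$. On $\tilde F$ the two are exchanged.
Their sum gives (\ref{corr}), which proves (c).

\subsection{Quantum Ground States}

Let $|\bm n\rangle$ be the product of spin coherent states. The coherent-state distribution of a density
matrix $\varrho$ is
\[
\langle\bm n|\varrho|\bm n\rangle\prod_r\frac{2S+1}{4\pi}\,d\bm n_r .
\]
We use two single-spin identities \cite{Lieb}:
\[
\langle\bm n|\bm S|\bm n\rangle=S\bm n,\qquad
\bm S=(S+1)\frac{2S+1}{4\pi}\int\bm n\,|\bm n\rangle\langle\bm n|\,d\bm n .
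\]
The second gives $\mathrm{Tr}\,\varrho S^a_rS^{a'}_{r'}=(S+1)^2\,\E[n^a_rn^{a'}_{r'}]$ for $r\ne r'$.
The first bounds the ground-state energy from above by $JS^2\min\mathcal E$.

Placing the trial state of Sec.~IV\,A on the $L\times L$ torus costs at most $C/L$ per site at the seam.
For a ground state $\varrho$ we therefore obtain
\[
\frac{\E\,\mathcal E}{N}=\frac{\mathrm{Tr}\,\varrho H}{JN(S+1)^2}
\le\frac{S^2}{(S+1)^2}\,\frac{\min\mathcal E}{N}\le e+o(\eps^3)+\frac CL+\frac CS .
\]
The hypothesis of (b) holds, and (d) follows. The proof of the theorem is complete. \hfill$\square$

\subsection{Spin Excitation Spectrum}

The second variation of the mean of $\mathcal L$ at $\Phi$ is the quadratic form of
\[
\mathcal H\chi=\chi''''+\chi''-\Phi(\Phi\chi)''-\tfrac12(\Phi^2)''\chi .
\]
Since $\Phi$ is a minimizer among functions of every period, all Bloch bands $\nu_j$ of $\mathcal H$ are
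nonnegative. Differentiating (\ref{EL}) gives $\mathcal H\Phi'=0$, so the lowest band reaches zero.

The rest of this subsection is a formal leading-order calculation. We give no error bound for it, and it is
not part of the theorem. A slow fluctuation $\chi$ of $\xi$ costs
$(\eps^2/b)\av{\chi\mathcal H\chi}+\frac12\av{(\nabla_y\chi)^2}$. The ordered moment alternates along $y$, so
the variable conjugate to $\chi$ is the component of $Z$ near $(\pi,\pi)$. Its stiffness is
$a_Z(\pi,\pi)=(1+\kappa)(1-2\delta)$. For Bloch momentum $(q_x,q_y)$, the harmonic frequencies are then
\begin{equation}
\omega_j^2\simeq4J^2S^2(1+\kappa)(1-2\delta)\Big[\frac{\eps^2}{b}\,\nu_j(\ell q_x)+\frac{q_y^2}2\Big].
\end{equation}
At this order all frequencies are real. The lowest mode is the gapless sliding of the modulation, and the
other soft bands lie at energies of order $JS\eps$.

\section{CONCLUSIONS}

We have identified the state that borders the vortex crystal of Rashba-coupled bosons on the side of weaker
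SOC. For every $0<\lambda<\lambda_*$, it is a noncoplanar modulated stripe with a universal profile.
The energy gain is $K\eps^3/27b$, and the two modulated spin components have amplitudes of order
$\eps^{1/2}$ and $\eps$. The result covers all two-dimensional configurations and the quantum ground states
at large spin. It proves that a state beyond the textures of Refs.~\cite{Cole,Li} exists, and it determines
the structure left open in Ref.~\cite{SunYe1}. Equation (\ref{corr}) gives a direct signature: the $S^z$
correlations oscillate with wave numbers $\pi\pm2\pi/\Lambda\ell$ and their odd harmonics, while the planar
phase has no out-of-plane order.

The theorem is asymptotic in $\eps$. It does not determine how far this phase extends into the unstable
region of Ref.~\cite{Li}, or whether the wavelength locks to the lattice at a given $\eps$. It also does not
cover $S=1/2$, or the range $\eps\lesssim S^{-1/3}$. That range contains the onset considered in
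Ref.~\cite{SunYe2}, where zero-point energy is expected to shift the transition.

\end{document}
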